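\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\EO{\mathcal{S}}
\def\NP{\mathcal{N}}
\def\Row{\mathcal{R}}
\def\Col{\mathcal{C}}
\def\T{\mathcal{T}}
\def\I{\mathcal{I}}
\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}
\def\sM{\mathsf{M}}
\def\sO{\mathsf{O}}
\newcommand{\pg}[1]{\vspace{.15in}\noindent\textbf{#1}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\title{On the intersections of Ekedahl--Oort and Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
\textit{They sought it with thimbles, they sought it with care;\\
They pursued it with forks and hope}\\
Lewis Carroll
\end{flushright}

\tableofcontents

\section{Introduction}

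Two discrete invariants of a $p$-divisible group $X$ over $\overline{\mathbb{F}}_p$ have been studied side by side since the work of Oort \cite{O1}, \cite{O2}: its Newton polygon, and the isomorphism class of its $p$-kernel $X[p]$. They define the Newton and the Ekedahl--Oort stratifications
$$\A_g=\bigsqcup_\nu \NP_\nu,\qquad \A_g=\bigsqcup_\varphi \EO_\varphi$$
of the moduli space of principally polarized abelian varieties in characteristic $p$. Here $\nu$ is a symmetric convex lattice path from $(0,0)$ to $(2g,g)$, and $\varphi$ is an elementary sequence, which amounts to a binary word of length $g$. It is a long-standing problem to describe explicitly the pairs $(\varphi,\nu)$ for which $\EO_\varphi\cap\NP_\nu$ is nonempty. In its unpolarized form, the problem asks which $p$-kernels occur in which isogeny classes of $p$-divisible groups.

\vspace{.1in}

Much is known in special cases. Oort treated the groups of $a$-number one \cite{O1} and the minimal groups \cite{O4}. He conjectured a necessary condition in \cite{O3}; it was proved by Harashita \cite{Har} and, for general groups, by Viehmann \cite{V1}, and it determines the generic Newton polygon of $\EO_\varphi$. The most special polygon is determined in \cite{V2}. For the supersingular polygon there is the criterion of G\"ortz, He and Nie \cite{GHN}, and Muller \cite{Mu} and Shimada \cite{Sh} have recently given criteria directly in terms of $\varphi$; Muller's is a reachability condition in a graph with at most $g$ vertices. Groen, Lupoian and Parker \cite{GLP} have found all the intersections for $g=5$. For an arbitrary pair, the question can be decided by a finite search, using He's reduction method \cite{He1} or, in the unpolarized case, the criterion of Ziegler \cite{Zi}. What has been missing is a criterion which can be read off from $\varphi$ and $\nu$, as in the supersingular case.

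\vspace{.1in}

We prove that no efficient criterion exists, unless $\mathrm{P}=\mathrm{NP}$. More precisely (Theorem~\ref{T:NP}):

\vspace{.05in}\noindent
\textit{For every prime $p$, deciding whether $\EO_\varphi$ meets $\NP_\nu$ is an NP-complete problem. So is deciding whether there is a $p$-divisible group with a given $p$-kernel and a given Newton polygon.}

\vspace{.05in}\noindent
The same construction has a consequence in which complexity theory plays no part (Theorem~\ref{T:univ}):

\vspace{.05in}\noindent
\textit{For every simplicial complex $\Delta$ on $\{1,\ldots,n\}$ there are an Ekedahl--Oort stratum $\EO_\varphi$ in some $\A_g$ and a Boolean interval $\{\nu(I)\;|\;I\subset\{1,\ldots,n\}\}$ in the poset of symmetric Newton polygons, such that $\EO_\varphi$ meets $\NP_{\nu(I)}$ if and only if $I\in\Delta$.}

\vspace{.1in}

The proof translates the question into linear algebra. Consider a matrix in which every row and every column is present during an interval of time, those present at any one time forming a square submatrix. We attach a $p$-kernel to this pattern of intervals. A computation with the Dieudonn\'e determinant shows that the successive minors decide which break points of the generic Newton polygon survive, and that a lattice point in the middle of an edge is governed by a pencil of matrices. These conditions turn out to be rich enough to express three-dimensional matching.

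\vspace{.1in}

Three comments may help to place these results.

\vspace{.05in}\noindent
Existence problems of this kind are often solved by a complete list of obstructions, such as Mazur's inequalities or Horn's. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no such list here whose members can be written down, recognized and tested in polynomial time, even if the list is allowed to be exponentially long. Indeed, a violated condition would be a short proof of emptiness.

\vspace{.05in}\noindent
It is known that the set of Newton polygons occurring in an Iwahori double coset may have gaps (see \cite{MV}, \cite{V2}). Our second theorem says that in the very special double cosets which describe the Ekedahl--Oort strata of $\A_g$, the missing polygons can already form a pattern as complicated as an arbitrary simplicial complex.

\vspace{.05in}\noindent
Lastly, the difficulty does not come from complicated slopes. In our unpolarized examples all the simple isogeny factors have dimension one or two, and every break point of $\nu$ lies on the generic Newton polygon of the $p$-kernel.

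\pg{Plan of the paper.} Section 1 collects what we need about Dieudonn\'e modules, and expresses the Newton polygon through a determinant. In Section 2 we relate Newton polygons to the vanishing of minors. Section 3 introduces a more convenient language, that of programs of linear forms, and translates it into conditions on minors. In Section 4 we write a program for three-dimensional matching. The two main theorems are deduced in Section 5, where we also show that a nonempty intersection always has a short certificate.

\pg{Notations.} We fix a prime $p$ and put $k=\overline{\mathbb{F}}_p$, $W=W(k)$, $K=W[1/p]$. The Frobenius automorphism of $K$ is $\sigma$. Dieudonn\'e theory is contravariant, and $\vee$ denotes Cartier or Serre duality. We view a Newton polygon as a multiset of slopes, and write unions as sums. The polygon $[n,d]$ consists of the slope $d/n$ repeated $n$ times, and $\nu^\vee$ is obtained from $\nu$ by replacing each slope $\lambda$ with $1-\lambda$.

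\section{Reminder on Dieudonn\'e modules}

\pg{1.1.} The following facts are standard.

\pg{a)} A $p$-divisible group $X$ of height $h$ over $k$ corresponds to a free $W$-module $M$ of rank $h$ with a $\sigma$-linear map $F$ such that $pM\subset FM\subset M$. We put $V=pF^{-1}$. The $p$-kernel $X[p]$ corresponds to $(M/pM,F,V)$. By the Dieudonn\'e--Manin theorem, $M\otimes K$ is a direct sum of isocrystals with a basis $e,Fe,\ldots,F^{n-1}e$ such that $F^ne=p^de$. The Newton polygon of $X$ is the sum of the corresponding $[n,d]$.

\pg{b)} The $p$-kernels of height $h$ are classified by the binary words of length $h$. The word is read off from the canonical filtration of $M/pM$, which is generated by the operations $F$ and $V^{-1}$. For a principally polarized abelian variety $A$ the same filtration gives the elementary sequence $\varphi$, and two points of $\A_g(k)$ lie in the same stratum $\EO_\varphi$ if and only if their $p$-kernels are isomorphic (\cite{O2}, \cite{Mo}). When $F$ is given by a monomial matrix, the filtration consists of coordinate subspaces, and these invariants can be computed in polynomial time.

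\pg{c)} Every principally quasi-polarized $p$-divisible group over $k$ comes from a principally polarized abelian variety (\cite{Har}, Proposition~5.3). This applies in particular to $X\times X^\vee$.

\pg{1.2.} Let $\pi$ be a permutation of a finite set, and let $\mathbf{n}=(n_c)$ be a family of positive integers indexed by that set. We denote by $G(\pi,\mathbf{n})$ the $p$-kernel attached to the Dieudonn\'e module with basis $\{F^je_c\;|\;0\leq j<n_c\}$ and relations $F^{n_c}e_c=pe_{\pi c}$.

In this module $F$ sends each basis vector to $p^w$ times another one, with $w\in\{0,1\}$, and duality replaces $w$ with $1-w$. If all $n_c\geq 2$ then two consecutive exponents are never both equal to $1$. Hence in that case
\begin{equation}\label{E:dual}
G(\pi,\mathbf{n})^\vee\simeq G(\pi',\mathbf{n}')\quad\text{for some $\pi',\mathbf{n}'$ with all $n'_c\leq 2$.}
\end{equation}

\begin{lem}\label{L:lifts}
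A Dieudonn\'e module $M$ has $p$-kernel $G(\pi,\mathbf{n})$ if and only if it contains elements $e_c$ such that $\{F^je_c\;|\;0\leq j<n_c\}$ is a basis and $F^{n_c}e_c\in p(e_{\pi c}+FM)$ for all $c$.
\end{lem}

\begin{proof}
The last condition is equivalent to $F^{n_c-1}e_c\equiv Ve_{\pi c}$ modulo $pM$. This congruence holds in the standard module. If $M$ has the same reduction, any lifts of the standard generators will therefore do. Conversely, the congruence gives $F^{n_c}e_c\equiv 0$, and we always have $VF^je_c\equiv 0$ for $j\geq 1$. So it determines $F$ and $V$ on the basis of $M/pM$.
\end{proof}

Let $K[F]$ be the twisted polynomial ring, in which $Fa=\sigma(a)F$. The relations of Lemma~\ref{L:lifts} can be written as $\sum_cA_{bc}e_c=0$ for all $b$, where
\begin{equation}\label{E:A}
A_{bc}=\delta_{b,\pi c}F^{n_c}-p\,\delta_{bc}-pP_{bc},\qquad P_{bc}\in WF\oplus\cdots\oplus WF^{n_c}.
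\end{equation}

\pg{1.3.} For a Newton polygon $\nu$ with slopes $\lambda_1,\ldots,\lambda_h$ and a real number $\mu>0$ we set
$$L_\nu(\mu)=\sum_i\min(1,\mu\lambda_i),\qquad\text{so that}\quad L_{[n,d]}(\mu)=\min(n,d\mu).$$
The function $L_\nu$ is concave and piecewise affine, and each of its pieces has the form $i+j\mu$ with $i,j\in\Z$. Together with $h$, it determines $\nu$.

The formula $v_\mu(\sum a_jF^j)=\min_j(j+\mu\,\mathrm{ord}_p(a_j))$ defines a valuation on $K[F]$, which extends to the skew field of fractions $\mathbb{D}$. Its residue skew field $\kappa_\mu$ contains $k$. When $\mu$ is an integer we denote by $z\in\kappa_\mu^*$ the class of $p^{-1}F^\mu$. Composing $v_\mu$ with the determinant of \cite{Di} gives a homomorphism $v_\mu\det:GL_n(\mathbb{D})\to\mathbb{R}$, which is additive on block triangular matrices. A matrix over the valuation ring can be diagonalized by row and column operations over that ring, using pivots of least valuation. Thus if $B\in GL_n(\mathbb{D})$ has entries in the valuation ring then
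\begin{equation}\label{E:unit}
v_\mu\det B\geq 0,\quad\text{with equality if and only if its reduction is invertible.}
\end{equation}

For a single generator, the next lemma is the classical computation of slopes by a twisted polynomial, as used in \cite{O1} and \cite{LNV}.

\begin{lem}\label{L:det}
Let $M$ be as in Lemma~\ref{L:lifts}, with Newton polygon $\nu$. Then $A$ is invertible over $\mathbb{D}$, and $v_\mu\det A=L_\nu(\mu)$ for all $\mu>0$.
\end{lem}

\begin{proof}
For a basis $(x_i)$ of $M\otimes K$, write $Fx_i=\sum_j\Phi_{ij}x_j$ and consider the matrix $F-\Phi$ over $K[F]$. A change of basis replaces it with $\sigma(S)(F-\Phi)S^{-1}$ for some $S\in GL_h(K)$. This affects neither its invertibility nor the value of $v_\mu\det$.

Suppose that the basis has the form $\{F^je_c\;|\;0\leq j<n_c\}$, and write $F^{n_b}e_b=\sum_cQ_{bc}e_c$ with $\deg Q_{bc}<n_c$. For $j=n_c-2,\ldots,0$ in turn, add column $(c,j+1)$, multiplied on the right by $F$, to column $(c,j)$. Each row $(c,j)$ with $j\leq n_c-2$ is left with the single entry $-1$, in column $(c,j+1)$. Deleting these rows and columns, we may replace $F-\Phi$ with the matrix $(\delta_{bc}F^{n_c}-Q_{bc})$.

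For a Dieudonn\'e--Manin basis this matrix is diagonal with entries $F^n-p^d$, and we obtain the value $L_\nu(\mu)$. For the basis of Lemma~\ref{L:lifts} it is $U^{-1}A$, where $U_{bc}$ is the coefficient of $F^{n_c}$ in $A_{bc}$. As $U$ is congruent modulo $p$ to a permutation matrix, $v_\mu\det U=0$.
\end{proof}

\section{Minors and Newton polygons}

\pg{2.1.} A \textit{schedule} consists of an integer $T\geq 1$ and two disjoint finite sets $\Row$ and $\Col$, of \textit{rows} and \textit{columns}, each element of which is declared to be \textit{present} during a nonempty interval of $\{1,\ldots,T\}$. We require that the sets $\Row_t$ and $\Col_t$ of rows and columns present at time $t$ have the same cardinality. Nothing is present at times $0$ and $T+1$. For a matrix $\Gamma\in k^{\Row\times\Col}$ we denote by $\Gamma_t$ the square submatrix indexed by $\Row_t\times\Col_t$. The empty matrix has determinant $1$.

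For $1\leq t\leq T+1$, \textit{step} $t$ is the passage from time $t-1$ to time $t$. Every element enters at one step and leaves at a later one. Define two functions $o$ and $i$ on $\Row\sqcup\Col$ as follows:
\begin{itemize}
\item[-] a row $c$ enters at step $o(c)$ and leaves at step $i(c)$;
\item[-] a column $c$ enters at step $i(c)$ and leaves at step $o(c)$.
\end{itemize}
As $\Gamma_{t-1}$ and $\Gamma_t$ are square, the sets $o^{-1}(t)$ and $i^{-1}(t)$ have the same cardinality, which we denote by $d_t$.

We say that step $t$ is \textit{double} if one row $a$ and one column $s$ leave, one row $b$ and one column $s'$ enter, and nothing else happens. Then $d_t=2$. Writing $\Gamma_r(y)=\sum_c\Gamma_{rc}y_c$, we attach to a double step the following linear system, in unknowns $y_c\in\kappa_{t+3}$ indexed by $c\in\Col_{t-1}\cup\Col_t$:
\begin{equation}\label{E:pencil}
y_{s'}=zy_s,\qquad \Gamma_a(y)+z\,\Gamma_b(y)=0,\qquad \Gamma_r(y)=0\quad(r\in\Row_{t-1}\cap\Row_t).
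\end{equation}

A \textit{marking} is a subset $Z\subset\{1,\ldots,T\}$ with the following properties: if exactly one of $t-1,t$ lies in $Z$ then $d_t=1$, and if both do then step $t$ is double. A matrix $\Gamma$ \textit{realizes} $Z$ if
\begin{itemize}
\item[-] $\det\Gamma_t=0$ exactly for $t\in Z$;
\item[-] whenever $t-1,t\in Z$, the system (\ref{E:pencil}) has only the zero solution.
\end{itemize}

\pg{2.2.} Fix a schedule. Choose a permutation $\pi$ of $\Row\sqcup\Col$ such that $i(\pi c)=o(c)$ for all $c$, and such that $\pi b=a$ and $\pi s=s'$ at every double step. Put $\epsilon(c)=0$ if $c$ is a row and $\epsilon(c)=1$ if $c$ is a column, and define
$$n_c=o(c)+3+\epsilon(c)-\epsilon(\pi c),\qquad G=G(\pi,\mathbf{n}),\qquad \xi=\sum_{t=1}^{T+1}d_t\,[t+3,1].$$
We have $n_c\geq 3$, and $G$ and $\xi$ have the same height $h$. For a marking $Z$, let $\nu_Z$ be obtained from $\xi$ by making, for each $t\in Z$, the replacement
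\begin{equation}\label{E:cut}
[t+3,1]+[t+4,1]\;\longmapsto\;[2t+7,2].
\end{equation}
Each replacement cuts off a lattice triangle of area $1/2$. In terms of the functions of Section~1.3,
\begin{equation}\label{E:tent}
L_{\nu_Z}(\mu)-L_\xi(\mu)=\sum_{t\in Z}\max\big(0,\min(\mu-t-3,\;t+4-\mu)\big).
\end{equation}
Observe that $G$ does not depend on $Z$.

\begin{theo}\label{T:minors}
Let $Z$ be a marking.
\begin{enumerate}
\item[i)] If some matrix realizes $Z$, then there is a $p$-divisible group with $p$-kernel $G$ and Newton polygon $\nu_Z$.
\item[ii)] If there is a $p$-divisible group with $p$-kernel $G\times G^\vee$ and Newton polygon $\nu_Z+\nu_Z^\vee$, then some matrix realizes $Z$.
\end{enumerate}
\end{theo}

Both parts rest on one computation. Let $G'$ be either the trivial group or $G^\vee$, and let $h'$ be its height. By (\ref{E:dual}), $G\times G'$ is again of the form $G(\pi,\mathbf{n})$, once the index set is enlarged by some \textit{extra} indices $c$ with $n_c\leq 2$. Let $M$ be a Dieudonn\'e module with this $p$-kernel, and let $\nu$ be its Newton polygon. Choose a presentation (\ref{E:A}). For $r\in\Row$ and $s\in\Col$, let $\Gamma_{rs}\in k$ be the reduction of the coefficient of $F$ in $P_{rs}$. Finally, put
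$$E(\mu)=L_\nu(\mu)-L_\xi(\mu)-h',$$
and let $\Omega_t$ be the interval $(t+3,t+4)$ for $0\leq t\leq T$, and $(T+4,\infty)$ for $t=T+1$.

\begin{prop}\label{P:excess}
We have $E(\mu)\geq 0$ for all $\mu>3$. If $\mu\in\Omega_t$, then $E(\mu)=0$ if and only if $\det\Gamma_t\neq 0$. If step $t$ is double, then $E(t+3)=0$ if and only if (\ref{E:pencil}) has only the zero solution.
\end{prop}

\begin{proof}
For $b\in\Row\sqcup\Col$ put $N_b=i(b)+3$. For an extra index $b$ put $N_b=n_{\pi^{-1}b}\leq 2$ and $\epsilon(b)=0$. Replacing $A_{bc}$ with $F^{\epsilon(b)}A_{bc}F^{-\epsilon(c)}$ does not change $v_\mu\det$, and the new entries are
$$\delta_{b,\pi c}F^{N_b}-p\,\delta_{bc}-p\,F^{\epsilon(b)}P_{bc}F^{-\epsilon(c)}.$$
Since $P_{bc}$ has no constant term, $F^{\epsilon(b)}P_{bc}F^{-\epsilon(c)}$ has nonnegative valuation, and the valuation is positive unless $\epsilon(b)=0$ and $\epsilon(c)=1$. If $b\in\Row$ and $c\in\Col$, its class in $\kappa_\mu$ is $\Gamma_{bc}$.

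Let $\mu>3$. Multiply row $b$ on the left by $F^{-N_b}$ if $N_b<\mu$, and by $-p^{-1}$ otherwise. The resulting matrix $B$ has entries in the valuation ring. As $\sum_b\min(N_b,\mu)=L_\xi(\mu)+h'$, Lemma~\ref{L:det} gives $E(\mu)=v_\mu\det B$. By (\ref{E:unit}), $E(\mu)\geq 0$, with equality if and only if the following system over $\kappa_\mu$ has only the zero solution:
\begin{align}
y_{\pi^{-1}b}&=0&&\text{if }N_b<\mu,\label{E:sys1}\\
y_b+\Gamma_b(y)&=0&&\text{if }N_b>\mu,\label{E:sys2}\\
y_b+\Gamma_b(y)&=zy_{\pi^{-1}b}&&\text{if }N_b=\mu.\label{E:sys3}
\end{align}
Here $\Gamma_b(y)$ involves only the unknowns indexed by $\Col$, and is understood to be zero if $b\notin\Row$. The unknowns with extra indices vanish by (\ref{E:sys1}).

Suppose that $\mu\in\Omega_t$. Then (\ref{E:sys1}) says that $y_c=0$ whenever $o(c)\leq t$, and (\ref{E:sys2}) is imposed whenever $i(b)>t$. For a column $c$, these equations say that $y_c=0$ if $c$ has already left or has not yet entered. For a row $r$ there are three cases. If $r$ has left, we only get $y_r=0$. If $r$ has not entered, we only get an equation which determines $y_r$, and $y_r$ appears nowhere else. If $r$ is present, we get $y_r=0$ and $\Gamma_r(y)=0$. The space of solutions is therefore the kernel of $\Gamma_t$ over $\kappa_\mu$, which vanishes if and only if $\det\Gamma_t\neq 0$.

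Suppose now that $\mu=t+3$ and that step $t$ is double. The above discussion applies to all the indices other than the four elements $a,b,s,s'$ of that step. For these we have $y_a=0$ by (\ref{E:sys1}), $y_b=-\Gamma_b(y)$ by (\ref{E:sys2}), and $y_a+\Gamma_a(y)=zy_b$, $y_{s'}=zy_s$ by (\ref{E:sys3}). Eliminating $y_a$ and $y_b$ gives (\ref{E:pencil}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:minors}]
We begin with ii), and take $G'=G^\vee$. All the slopes of $\nu_Z^\vee$ are at least $3/4$, so $L_{\nu_Z^\vee}(\mu)=h'$ for $\mu>3$. Hence $E$ is the function (\ref{E:tent}). It vanishes at the integers, and it is positive on $\Omega_t$ exactly for $t\in Z$. By Proposition~\ref{P:excess}, $\Gamma$ realizes $Z$.

\vspace{.05in}

For i), take $G'$ trivial. Let $\Gamma$ realize $Z$, and let $\tilde\Gamma$ be a lift of $\Gamma$ to $W$. Define $M$ by the basis $\{F^je_c\;|\;0\leq j<n_c\}$ and the relations
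$$F^{n_c}e_c=p\Big(e_{\pi c}+\sum_{s\in\Col}\tilde\Gamma_{\pi c,s}Fe_s\Big),$$
the sum being absent if $\pi c$ is a column. These relations show that $pe_{\pi c}\in FM$, so $pM\subset FM$ and $M$ is a Dieudonn\'e module. Its $p$-kernel is $G$ by Lemma~\ref{L:lifts}, and the matrix attached to it above is $\Gamma$. It remains to see that $E$ is the function (\ref{E:tent}).

By Proposition~\ref{P:excess}, $E$ vanishes on $\Omega_t$ for $t\notin Z$ and is positive on $\Omega_t$ for $t\in Z$. It vanishes at $t+3$ for $1\leq t\leq T+1$: by the proposition if $t-1,t\in Z$, and by continuity otherwise. On $\Omega_0$ the function $L_\nu=L_\xi$ has no constant term, so no slope of $\nu$ exceeds $1/4$, and $E$ vanishes on $(0,3]$ as well.

Since $L_\xi$ is affine on each $\Omega_t$, the function $E$ is concave there. Let $m_t^+$ and $-m_t^-$ be its right and left derivatives at $t+3$. The numbers $m_t^\pm$ are nonnegative integers; $m_t^+$ is positive exactly when $t\in Z$, and $m_t^-$ exactly when $t-1\in Z$. The slope of $L_\xi$ drops by $d_t$ at $t+3$ and $L_\nu$ is concave, so $m_t^++m_t^-\leq d_t$. By the definition of a marking, every nonzero $m_t^\pm$ is thus equal to $1$. It follows that for $t\in Z$ we have $0<E\leq 1/2$ on $\Omega_t$, and that the slopes of $E$ on $\Omega_t$ belong to $\{1,0,-1\}$. A piece of slope $0$ would have an integer value, so there is none. Hence $E$ is given by (\ref{E:tent}), and $\nu=\nu_Z$.
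\end{proof}

\noindent\textbf{Remark.} Proposition~\ref{P:excess} and the case $Z=\emptyset$ of the theorem show that $\xi$ is the generic Newton polygon of $G$.

\vspace{.05in}
\noindent\textbf{Example.} Let $T=1$, with one row $r$ and one column $s$. The module just constructed has relations $F^3e_r=pe_s$ and $F^6e_s=p(e_r+\gamma Fe_s)$, where $\gamma=\tilde\Gamma_{rs}$. Hence $e_r$ is killed by $F^9-p\gamma F^4-p^2$. The Newton polygon is $[4,1]+[5,1]$ if $\gamma$ is a unit, and $[9,2]$ otherwise.

\section{Programs of linear forms}

\pg{3.1.} A \textit{program} of dimension $D$ consists of a finite sequence of \textit{stages} and a finite set of \textit{forms}, each of which is present during a nonempty interval of stages. Every stage is of one of four kinds: \textit{open}, \textit{closed}, \textit{mixed} or \textit{optional}. A mixed stage comes with two distinguished forms: a form $a$, which begins earlier and ends at that stage, and a form $b$, which begins at that stage and ends later. The forms present at a stage, other than its distinguished ones, are called its \textit{ordinary} forms. We require that every stage have more than $D$ ordinary forms.

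Suppose that a linear form on $k^D$ is assigned to each form of the program. For a stage $\mathsf{S}$, let $Y(\mathsf{S})\subset k^D$ be the common kernel of its ordinary forms. Let $J$ be a set of optional stages. We call the assignment a \textit{weak}, resp.\ \textit{strong}, \textit{$J$-solution} if at every stage the space $Y=Y(\mathsf{S})$ satisfies the corresponding condition below.

\vspace{.05in}
\begin{center}
\begin{tabular}{l|l|l}
stage & weak & strong\\ \hline
open, or in $J$ & $Y=0$ & $Y=0$\\
optional, not in $J$ & no condition & $\dim Y\leq 1$\\
closed & $Y\neq 0$ & $\dim Y=1$\\
mixed & $\dim Y\leq 1$ and & $\dim Y=1$, and exactly one\\
 & $Y\cap\ker a\cap\ker b=0$ & of $a,b$ vanishes on $Y$
\end{tabular}
\end{center}

\begin{prop}\label{P:compile}
From a program one can construct in polynomial time a schedule, a set of times $Z_0$, and a time $t(\sO)\notin Z_0$ for each optional stage $\sO$, with the following properties. The times $t(\sO)$ are distinct and nonadjacent. For every $J$, the set $Z_J=Z_0\cup\{t(\sO)\;|\;\sO\notin J\}$ is a marking, and
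\begin{enumerate}
\item[i)] if some matrix realizes $Z_J$, then there is a weak $J$-solution;
\item[ii)] if there is a strong $J$-solution, then some matrix realizes $Z_J$.
\end{enumerate}
\end{prop}

\pg{3.2.} \textit{Proof of Proposition~\ref{P:compile}.} We first describe the schedule, and then check the two implications.

\vspace{.1in}

\textit{Step 1.} Every stage is replaced with a block of consecutive times. There are $D$ \textit{core} columns, present at all times. Every form gives a row, present throughout the blocks of its stages, with an exception for distinguished forms which is specified below. All other rows and columns belong to a single block. To \textit{border} a time means to add one row and one column which are present at that time only. Consider a stage with $D+q$ ordinary forms, so that $q\geq 1$.
\begin{itemize}
\item[-] An open stage gives one time, with $q$ auxiliary columns.
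\item[-] An optional stage $\sO$ gives three times, with $q$ auxiliary columns present at all three. The first and the last time are bordered, and $t(\sO)$ is the middle one.
\item[-] A closed stage gives times $t_0,t'_1,t_1,\ldots,t'_{q+1},t_{q+1}$, in this order, and auxiliary columns $c_0,\ldots,c_{2q+1}$. At time $t'_j$ the columns $c_j,\ldots,c_{j+q-1}$ are present. At time $t_j$ the columns $c_j,\ldots,c_{j+q}$ are present, together with one additional row which is present at that time only. The times $t'_j$ are put in $Z_0$.
\item[-] A mixed stage gives four times $t_1,\ldots,t_4$, with $q$ auxiliary columns present at all four. Within this block, the row $a$ and a further column $s$ are present at $t_1,t_2$, while the row $b$ and a further column $s'$ are present at $t_3,t_4$. The times $t_1,t_4$ are bordered, and $t_2,t_3$ are put in $Z_0$.
\end{itemize}
All the submatrices are square, and the first and last times of a block never belong to $Z_J$. The middle step of a mixed block is double. At every other step inside a block, one row and one column enter together or leave together, so that $d_t=1$. Hence $Z_J$ is a marking.

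\vspace{.1in}

\textit{Step 2.} Let $\Gamma$ realize $Z_J$. Assign to each form the restriction of its row to the core columns. We regard $k^D$, and all the kernels below, as subspaces of $k^{\Col}$. At an open stage, or a stage in $J$, the space $Y$ lies in the kernel of an invertible matrix $\Gamma_t$, so $Y=0$.

Consider a closed stage. As $\Gamma_{t_j}$ is invertible, the ordinary rows, restricted to the columns present at time $t_j$, have a one-dimensional kernel $\Lambda_j$. The kernel of $\Gamma_{t'_j}$ is nonzero and lies in both $\Lambda_{j-1}$ and $\Lambda_j$. Hence $\Lambda_0=\Lambda_{q+1}$. Only the core columns are present at both times $t_0$ and $t_{q+1}$, so this line is contained in $k^D$, and $Y\neq 0$.

Consider a mixed stage. A nonzero vector in $Y\cap\ker a\cap\ker b$ would be a solution of (\ref{E:pencil}). If $Y$ contained two independent vectors $y',y''$, then for all $u',u''$ in the residue skew field, $y'u'+y''u''$ would satisfy all the equations (\ref{E:pencil}) except possibly the second. That equation is a single right-linear condition on $(u',u'')$, so there would again be a nonzero solution. This proves i).

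\vspace{.1in}

\textit{Step 3.} Suppose given a strong $J$-solution. It prescribes the entries in the rows coming from forms and the core columns. The remaining entries can be chosen separately for each block; those that we do not mention are zero. A square matrix of corank at most one can be made invertible by adding a row and a column. So the bordered times cause no difficulty, provided that the adjacent times in the block have corank at most one. For a given stage, let $H\subset k^{D+q}$ be the span of the core columns restricted to the ordinary rows. It has codimension $q+\dim Y$.

For an open stage, or a stage in $J$, let the auxiliary columns be a basis of a complement of $H$. For an optional stage not in $J$, the codimension of $H$ is $q$ or $q+1$. As $q\geq 1$, we may choose the auxiliary columns so that together with $H$ they span a hyperplane. The middle time then has corank one.

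For a closed or mixed stage, choose a basis $w_0,\ldots,w_q$ of a complement of $H$. In the closed case, let $c_0,c_1,\ldots$ run periodically through this basis. Then $\Gamma_{t'_j}$ is singular. At time $t_j$ the ordinary rows are independent, so the additional row can be chosen to make $\Gamma_{t_j}$ invertible.

In the mixed case, let the auxiliary columns be $w_1,\ldots,w_q$, and let the rows $a,b$ vanish on these columns and on $s,s'$. Write $Y=ky_0$. If $a(y_0)\neq 0=b(y_0)$, let the column $s$ be zero and the column $s'$ be $w_0$. The kernel of $\Gamma_{t_2}$ is then the coordinate line of $s$, and the kernel of $\Gamma_{t_3}$ is $Y$. If $a(y_0)=0\neq b(y_0)$, exchange the roles of $s$ and $s'$; again both matrices have corank one. Now let $y$ be a solution of (\ref{E:pencil}). The ordinary rows force its core part to be $y_0u$ for some $u$, and force its auxiliary coordinates and one of $y_s,y_{s'}$ to vanish. Both vanish, since $y_{s'}=zy_s$. The remaining equation reads $(a(y_0)+zb(y_0))u=0$, so $u=0$. This proves ii).\qed

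\section{Three-dimensional matchings}

\pg{4.1.} Let $X_1,X_2,X_3$ be disjoint sets with $m\geq 1$ elements each, and let $\T\subset X_1\times X_2\times X_3$. A \textit{perfect matching} is a subset of $\T$ in which every element of $X_1\cup X_2\cup X_3$ occurs exactly once. Deciding whether a perfect matching exists is NP-complete (\cite{Ka}; see also \cite{GJ}, Section~3.1.2). We may and do assume that every element occurs in some triple.

\begin{theo}\label{T:match}
One can construct in polynomial time a program, whose optional stages are indexed by $\T$, such that for every $J\subset\T$ the following are equivalent:
\begin{enumerate}
\item[i)] $J$ is contained in a perfect matching;
\item[ii)] there is a strong $J$-solution;
\item[iii)] there is a weak $J$-solution.
\end{enumerate}
\end{theo}

We describe the program here and prove the equivalences in Section~4.2. A solution will produce two bases of $k^D$, and the matching will be read off from the relative position of two flags which they define.

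\vspace{.1in}

A \textit{slot} is a pair $(\tau,i)$ with $\tau=(\tau_1,\tau_2,\tau_3)\in\T$ and $i\in\{1,2,3\}$; we call it a slot of the element $\tau_i$. Let $D=3|\T|$ be the number of slots. Fix a total order on $\T$, and order the slots lexicographically. Order $X_1\cup X_2\cup X_3$ so that $X_1<X_2<X_3$. Following this order, cut $\{1,\ldots,D\}$ into consecutive intervals $(\alpha_x,\gamma_x]$, where $\gamma_x-\alpha_x$ is the number of slots of $x$. Put
$$\beta_x=\alpha_x+1\quad(x\in X_1\cup X_3),\qquad\beta_x=\gamma_x-1\quad(x\in X_2).$$
When a triple $\tau$ is fixed we write $\alpha_i,\beta_i$ for $\alpha_{\tau_i},\beta_{\tau_i}$. Then
\begin{equation}\label{E:order}
0\leq\alpha_1<\beta_1\leq\alpha_2\leq\beta_2\leq\alpha_3<\beta_3.
\end{equation}

A \textit{packet} is a set of $D+1$ forms present during the same interval. A \textit{frame} of length $n$ consists of stages $\sP_1,\sQ_1,\ldots,\sP_n,\sQ_n$, with $\sP_j$ open and $\sQ_j$ closed, together with, for each $j$, a form $\ell_j$ present from $\sP_1$ to $\sP_j$ and a packet present from $\sP_j$ to $\sQ_j$.

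The program has dimension $D$. For each $\tau\in\T$ in turn, it contains the stages
$$\sP^\tau_1,\ \sQ^\tau_1,\ \sP^\tau_2,\ \sQ^\tau_2,\ \sO^\tau,\ \sP^\tau_3,\ \sQ^\tau_3,\ \sM^\tau_3,\ \sM^\tau_2,\ \sM^\tau_1.$$
The stages $\sP^\tau_i,\sQ^\tau_i$ form a frame of length three, whose second packet we prolong to the optional stage $\sO^\tau$. The stages $\sM_3^\tau,\sM_2^\tau$ are mixed, and $\sM_1^\tau$ is open. After all the triples comes a final frame $\sP_1,\sQ_1,\ldots,\sP_D,\sQ_D$ of length $D$. By convention, $\sQ_0$ denotes the stage just before $\sP_1$. Besides the forms of the frames, each triple $\tau$ contributes:
\begin{itemize}
\item[-] for $i=1,2,3$, a form $f_i$ present from the stage following $\sQ^\tau_i$ to $\sQ_{\beta_i}$;
\item[-] for $i=1,2,3$, a form $b_i$ present from $\sM_i^\tau$ to $\sQ_{\alpha_i}$;
\item[-] for $i=2,3$, a form $a_i$ present from $\sQ_i^\tau$ to $\sM_i^\tau$;
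\item[-] a packet $\Pi$ present from $\sQ_1^\tau$ to $\sM_1^\tau$, and a packet $\Pi'$ present from $\sQ_2^\tau$ to $\sM_3^\tau$.
\end{itemize}
For $i=2,3$, the distinguished forms of $\sM_i^\tau$ are $a_i$ and $b_i$. A packet is present at every stage, so this is indeed a program. It has $O(D)$ stages and $O(D^2)$ forms.

\pg{4.2.} \textit{Proof of Theorem~\ref{T:match}.} Clearly ii) implies iii). In the first three steps we start from a weak $J$-solution and find a matching. In the last one we show that i) implies ii).

\vspace{.1in}

\textit{Step 1.} Choose nonzero vectors $u_{(\tau,i)}\in Y(\sQ_i^\tau)$, and $v_j\in Y(\sQ_j)$ for $1\leq j\leq D$. Every form present at $\sP_j$, except $\ell_j$, is also present at $\sQ_j$ and so kills $v_j$. Since $Y(\sP_j)=0$ we get $\ell_j(v_j)\neq 0$. On the other hand $\ell_j$ kills $v_1,\ldots,v_{j-1}$. Hence $v_1,\ldots,v_D$ is a basis of $k^D$. For the same reason, the three vectors $u_{(\tau,i)}$ of any triple are independent.

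Let $H_j=\langle v_1,\ldots,v_j\rangle$. For a slot $\omega$, let $r(\omega)$ be the least $j\geq 0$ such that
$$u_\omega\in H_j+\langle u_{\omega'}\;|\;\omega'>\omega\rangle.$$
The function $r$ takes each positive value at most once. Indeed, if $r(\omega')=j\geq 1$ then $v_j\in H_{j-1}+\langle u_{\omega''}\;|\;\omega''\geq\omega'\rangle$, and so $r(\omega)\neq j$ for all $\omega<\omega'$. Call a slot $\omega$ of $x$ \textit{early} if $r(\omega)\leq\beta_x$, and \textit{late} otherwise.

\vspace{.1in}

\textit{Step 2.} Fix a triple $\tau$, and write $u_i=u_{(\tau,i)}$ and $r_i=r(\tau,i)$. We claim that

\vspace{.05in}
\noindent (a) \textit{$r_i>\alpha_i$ for $i=1,2,3$;}

\noindent (b) \textit{two consecutive slots of $\tau$ are never both early;}

\noindent (c) \textit{if $\tau\in J$, then the slot $(\tau,2)$ is late.}
\vspace{.05in}

By the definition of $r_i$ there is a vector $y_i\in u_i+\langle u_j\;|\;i<j\leq 3\rangle$ which lies in the span of $H_{r_i}$ and of the vectors $u_\omega$ of the later triples. The vectors $y_1,y_2,y_3$ are independent. We have two ways to see that a form kills $y_i$:
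\begin{enumerate}
\item[(1)] it is present at all the stages $\sQ^\tau_j$ with $i\leq j\leq 3$;
\item[(2)] it is present from $\sM_1^\tau$ to $\sQ_l$ for some $l\geq r_i$.
\end{enumerate}
The forms present at $\sM_i^\tau$ are: some forms of earlier triples, the packet $\Pi$, the packet $\Pi'$ if $i=3$, the forms $f_1,f_2,f_3$, the $a_j$ with $j\leq i$, and the $b_j$ with $j\geq i$.

Suppose that $(\tau,i)$ is early. By (1), $y_i$ is killed by those forms of earlier triples, by $\Pi$, by $\Pi'$ if $i\geq 2$, by $f_j$ for $j<i$, and by $a_j$ for $j\leq i$. By (2) and (\ref{E:order}), it is killed by $f_j$ for $j\geq i$ and by $b_j$ for $j>i$. Thus $y_i$ is killed by every form present at $\sM_i^\tau$ except possibly $b_i$. If $i\leq 2$, it is also killed by every ordinary form of $\sM^\tau_{i+1}$.

If $r_i\leq\alpha_i$, then the slot is early and $b_i$ kills $y_i$ by (2). This contradicts the condition at $\sM_i^\tau$, and proves (a). If $(\tau,i)$ and $(\tau,i+1)$ are both early, then $Y(\sM^\tau_{i+1})$ contains $y_i$ and $y_{i+1}$, although its dimension is at most one. This proves (b). Finally, every form present at $\sO^\tau$ other than $f_2$ is present at $\sQ_2^\tau$, and kills $u_2$. If $(\tau,2)$ is early then $f_2$ kills $y_2$ and $u_3$, hence also $u_2$. In that case $Y(\sO^\tau)\neq 0$ and $\tau\notin J$. This proves (c).

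\vspace{.1in}

\textit{Step 3.} By (a), the function $r$ does not vanish, so it is a bijection from the set of slots to $\{1,\ldots,D\}$. By (a) again and by descending induction on $x$, it maps the slots of $x$ onto $(\alpha_x,\gamma_x]$. Therefore every element of $X_1\cup X_3$ has exactly one early slot, and every element of $X_2$ has exactly one late slot.

Let $\mathcal{M}$ be the set of triples whose middle slot is late. It has $m$ elements and covers $X_2$. By (b), it contains every triple whose first or third slot is early, so it covers $X_1$ and $X_3$ as well. Hence $\mathcal{M}$ is a perfect matching. It contains $J$ by (c).

\vspace{.1in}

\textit{Step 4.} Conversely, let $\mathcal{M}\supset J$ be a perfect matching. Choose a bijection $r$ which maps the slots of each $x$ onto $(\alpha_x,\gamma_x]$, in such a way that the slots of $\tau$ are (early, late, early) if $\tau\in\mathcal{M}$, and (late, early, late) otherwise. This is possible by the choice of the $\beta_x$. Give the closed stage $\sQ_i^\tau$ the label $r(\tau,i)$, and the closed stage $\sQ_j$ the label $j$.

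Let $e_1,\ldots,e_D$ be the standard basis of $k^D$. We say that $e_j^*$ is \textit{allowed} for a form if that form is present at no closed stage with label $j$. In each packet, let the $j$-th form be $e_j^*$ if $j\leq D$ and $e_j^*$ is allowed, and zero otherwise. In each frame, let $\ell_j=e_l^*$, where $l$ is the label of the $j$-th closed stage of the frame. For each triple put
$$b_i=e^*_{r_i},\qquad a_i=e^*_{r_{i-1}},\qquad f_i=\begin{cases}e^*_{r_i}&\text{if $(\tau,i)$ is late,}\\ 0&\text{if $(\tau,i)$ is early.}\end{cases}$$
All the nonzero values are allowed, because distinct slots have distinct labels, $r_i>\alpha_i$, and $r_i>\beta_i$ for a late slot.

At a closed stage with label $l$, all the forms kill $e_l$, and the packet of the frame contains all the other coordinate forms. So $Y=ke_l$. At the preceding open stage the same packet is present, together with $e_l^*$, so $Y=0$. Likewise $Y(\sO^\tau)\subset ke_{r_2}$. This space is zero when $\tau\in\mathcal{M}$, since then $f_2=e^*_{r_2}$.

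For $i=2,3$ we have $Y(\sM_i^\tau)\subset\langle e_{r_{i-1}},e_{r_i}\rangle$, thanks to $\Pi'$ when $i=3$, and to $\Pi$ and $b_3$ when $i=2$. The only ordinary forms of $\sM_i^\tau$ which can be nonzero on this plane are $f_{i-1}$ and $f_i$. Exactly one of the two slots is late, so $Y(\sM_i^\tau)$ is one of the two coordinate lines of the plane, and exactly one of $a_i,b_i$ vanishes on it. Finally $Y(\sM_1^\tau)=0$, thanks to $\Pi$ and $b_1,b_2,b_3$. We have constructed a strong $J$-solution.\qed

\section{Universality and NP-completeness}

\pg{5.1.} Starting from $\T$, apply in succession the constructions of Sections 4.1, 3.2 and 2.2. We obtain a $p$-kernel $G$, whose height we now denote by $g$, and a marking $Z_J$ for every $J\subset\T$. Each stage has $O(D)$ forms present. So the schedule has $O(D^2)$ times, rows and columns, and $g=O(|\T|^4)$. By Section~1.1, b) and c), the principally polarized abelian varieties with $p$-kernel $G\times G^\vee$ form a stratum $\EO_\varphi\subset\A_g$, and all these data can be computed in polynomial time.

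\begin{cor}\label{C:main}
For $J\subset\T$, put $\nu=\nu_{Z_J}$. The following are equivalent:
\begin{enumerate}
\item[i)] $J$ is contained in a perfect matching;
\item[ii)] there is a $p$-divisible group with $p$-kernel $G$ and Newton polygon $\nu$;
\item[iii)] $\EO_\varphi$ meets $\NP_{\nu+\nu^\vee}$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement i) implies ii) by Theorem~\ref{T:match}, Proposition~\ref{P:compile} ii) and Theorem~\ref{T:minors} i). Statement ii) implies iii) by Section~1.1~c). Statement iii) implies i) by Theorem~\ref{T:minors} ii), Proposition~\ref{P:compile} i) and Theorem~\ref{T:match}.
\end{proof}

By a simplicial complex on $\{1,\ldots,n\}$ we mean a nonempty family of subsets which is closed under taking subsets.

\begin{theo}\label{T:univ}
Let $\Delta$ be a simplicial complex on $\{1,\ldots,n\}$, $n\geq 1$. There are an integer $g$, a stratum $\EO_\varphi\subset\A_g$, and a symmetric Newton polygon with $n$ chosen break points $P_1,\ldots,P_n$, with the following properties. For $I\subset\{1,\ldots,n\}$, let $\nu(I)$ be the polygon obtained by removing the break points $P_i$ with $i\notin I$, and their mirror images. Then the $\nu(I)$ form a Boolean interval in the poset of symmetric Newton polygons, and
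$$\EO_\varphi\cap\NP_{\nu(I)}\neq\emptyset\iff I\in\Delta.$$
\end{theo}

\begin{proof}
We use the standard encoding of satisfiability by matchings (\cite{GJ}, Section~3.1.2). Put $l=2^n$, and let $B_1,\ldots,B_{l'}$ be the subsets which do not belong to $\Delta$. They are nonempty, and $l'<l$. For $1\leq i\leq n$ and $j\in\Z/l\Z$ take elements $x_{ij},\bar x_{ij}\in X_1$, $y_{ij}\in X_2$, $z_{ij}\in X_3$. For $1\leq c\leq nl$ take further elements $y_c\in X_2$, $z_c\in X_3$. Let $\T$ consist of the triples
$$\tau_{ij}=(x_{ij},y_{ij},z_{ij}),\qquad\bar\tau_{ij}=(\bar x_{ij},y_{i,j+1},z_{ij}),$$
the triples $(x_{ic},y_c,z_c)$ for $c\leq l'$ and $i\in B_c$, and the triples $(x,y_c,z_c)$ for $c>l'$ and $x\in X_1$.

For each $i$, a perfect matching contains either all the $\tau_{ij}$ or all the $\bar\tau_{ij}$. Make such a choice, and let $I'$ be the set of $i$ of the first kind. The choice extends to a perfect matching if and only if no $B_c$ is contained in $I'$, that is, if and only if $I'\in\Delta$. Hence $J(I)=\{\tau_{i1}\;|\;i\in I\}$ is contained in a perfect matching if and only if $I\in\Delta$.

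Put $\nu(I)=\nu_Z+\nu_Z^\vee$ with $Z=Z_{J(I)}$, and apply Corollary~\ref{C:main}. Removing $i$ from $I$ performs the replacement (\ref{E:cut}) for $t=t(\sO^{\tau_{i1}})$, together with its mirror image. As $d_t=d_{t+1}=1$, this replacement removes one break point $P_i$ and creates no new one. The triangles which are cut off use disjoint pairs of edges, and contain no lattice points other than their vertices. Hence every symmetric Newton polygon between $\nu(\emptyset)$ and $\nu(\{1,\ldots,n\})$ is one of the $\nu(I)$.
\end{proof}

\pg{5.2.} In the next statement a $p$-kernel or an elementary sequence is given by its binary word, and a Newton polygon by its break points. Thus polynomial time means polynomial in the height.

\begin{theo}\label{T:NP}
For every prime $p$, the following two problems are NP-complete.
\begin{enumerate}
\item[i)] Given a $p$-kernel $G$ and a Newton polygon $\nu$, decide whether there is a $p$-divisible group over $k$ with $p$-kernel $G$ and Newton polygon $\nu$.
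\item[ii)] Given $g$, an elementary sequence $\varphi$ and a symmetric Newton polygon $\nu$, decide whether $\EO_\varphi\cap\NP_\nu\subset\A_g$ is nonempty.
\end{enumerate}
\end{theo}

\noindent\textit{Proof.} Both problems are NP-hard by Corollary~\ref{C:main} with $J=\emptyset$. To show that they belong to NP we use a criterion in terms of products of Iwahori double cosets. Such criteria are due to G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} and, for $p$-kernels, to Ziegler \cite{Zi}. All we have to add is a bound on the size of the certificate. It comes from the following lemma, in which two lattices are said to be \textit{close} if each contains $p^N$ times the other, with $N=O(h)$ and an absolute implied constant.

\begin{lem}\label{L:close}
Let $M,M'$ be Dieudonn\'e modules of rank $h$ with the same Newton polygon. There is an isomorphism of isocrystals $M\otimes K\simeq M'\otimes K$ under which $M$ and $M'$ are close. If both are principally quasi-polarized, it may be chosen to be an isometry.
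\end{lem}

\begin{proof}
By \cite{LNV}, Theorem~1.5, there is a minimal Dieudonn\'e module $\Lambda$ such that $p^h\Lambda\subset M\subset\Lambda$. Minimal modules with the same Newton polygon are isomorphic, and the first statement follows.

A principal quasi-polarization on a minimal module is unique up to isomorphism (\cite{O3}, Section~3). For the second statement it is therefore enough to find a self-dual minimal lattice close to $M$. The dual lattice $\Lambda^*$ satisfies $p^{2h}\Lambda\subset\Lambda^*\subset\Lambda$, and $\Lambda$ is the direct sum of its isoclinic parts $\Lambda_\lambda$. For $\lambda<1/2$, replace $\Lambda_{1-\lambda}$ with the dual of $\Lambda_\lambda$. The part $\Lambda_{1/2}$ is superspecial. By \cite{LO}, Proposition~6.1, it is an orthogonal sum of Dieudonn\'e modules, each of which either has rank two or is the direct sum of two isotropic Dieudonn\'e modules of rank two. In the second case, replace one of the two modules with the dual of the other. In the first case, the summand $\Lambda'$ has dual $p^j\Lambda'$ with $0\leq j\leq 2h$, and we replace it with the self-dual lattice $F^j\Lambda'$. The resulting lattice is minimal, self-dual and close to $M$.
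\end{proof}

\noindent\textit{End of the proof of Theorem~\ref{T:NP}.} Let $\mathbf{G}$ be $GL_h$ in case i), and $GSp_h$ with $h=2g$ in case ii). Let $\I\subset\mathbf{G}(W)$ be the standard Iwahori subgroup, and let $\widetilde{W}$ be the extended affine Weyl group, whose elements we represent by monomial matrices fixed by $\sigma$. We write Dieudonn\'e modules as $(W^h,b\sigma)$ with $b\in\mathbf{G}(K)$; in case ii) the polarization is a unit multiple of the standard form. We need two known facts.
\begin{itemize}
\item[-] To $G$, resp.\ $\varphi$, is attached an element $w\in\widetilde{W}$ such that $(W^h,b\sigma)$ has the given type if and only if $b$ is $\sigma$-conjugate under $\mathbf{G}(W)$ to an element of $\I w\I$ (\cite{V1}, Theorem~1.1, and \cite{VW}). It is given by an explicit formula in terms of the binary word; see \cite{Zi}, Section~2.2, and \cite{Mu}, Section~2.
\item[-] An element $x\in\widetilde{W}$ is \textit{straight} if its length equals $\langle 2\rho,\nu_x\rangle$, where $\nu_x$ is its dominant Newton point and $2\rho$ is the sum of the positive roots. In that case all the elements of $\I x\I$ have the same Newton polygon as $x$ (\cite{He1}, Theorem~3.5). The Newton polygon of any Dieudonn\'e module as above is that of a Dieudonn\'e module $(W^h,x\sigma)$ with $x$ straight (\cite{He2}, Section~4).
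\end{itemize}
We claim that the answer to the problem is positive if and only if there are a straight element $x$ with Newton polygon $\nu$ and an element $y\in\widetilde{W}$, all of whose nonzero entries have valuations of absolute value $O(h)$, such that
\begin{equation}\label{E:cert}
w\in\I y^{-1}\I\,x\,\I y\I.
\end{equation}
If (\ref{E:cert}) holds, then $y^{-1}b'y\in\I w\I$ for some $b'\in\I x\I$, and this element has the required type and Newton polygon. In case ii) it comes from an abelian variety by Section~1.1~c). Conversely, let $b\in\I w\I$ have Newton polygon $\nu$, and choose $x$ as in the second fact. By Lemma~\ref{L:close}, we have $b=u^{-1}x\sigma(u)$ for some $u\in\mathbf{G}(K)$ such that $uW^h$ is close to $W^h$. Define $y$ by $u\in\I y\I$. Then $y$ satisfies the required bound, $\sigma(u)\in\I y\I$, and (\ref{E:cert}) follows.

The elements $x$ and $y$ have length $O(h^3)$. Straightness and the Newton polygon of $x$ are checked in polynomial time. For a simple reflection $s$ and $v\in\widetilde{W}$, the product $\I v\I s\I$ equals $\I vs\I$ if $vs>v$, and $\I vs\I\cup\I v\I$ otherwise; the elements of length zero normalize $\I$. Hence (\ref{E:cert}) is certified by reduced expressions for $x$ and $y$, together with at most one binary choice for each of their letters. This certificate has polynomial size and is verified in polynomial time.\qed

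\vspace{.1in}

\noindent\textbf{Remark.} Neither the construction of Section~5.1 nor the verification of (\ref{E:cert}) involves $p$. In particular, the data of Theorem~\ref{T:univ} may be chosen to be the same in all characteristics.

\end{document}
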